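\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Dscr{\mathscr{D}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\Kcal{\mathcal{K}}
\newcommand\Lcal{\mathcal{L}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Rcal{\mathcal{R}}
\newcommand\ebf{\mathbf{e}}
\newcommand\wt{\widetilde}
\newcommand\di{\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\bf\Large Proper holomorphic horizontal curves in complex Lie groups}
\end{center}
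\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We prove that every open Riemann surface has a proper holomorphic embedding into any connected complex Lie group, tangent to any given left invariant bracket generating distribution of positive corank. The result includes Runge approximation, jet interpolation on discrete sets, and control of the homotopy class. As an application, every open Riemann surface is a properly embedded Legendrian curve in every homogeneous strict complex contact manifold.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Complex Lie groups, bracket generating distributions, Riemann surfaces, holomorphic Legendrian curves, flat fronts.

\smallskip
\noindent{\bf MSC (2020)}\hspace*{0.1cm} 32H02, 32E30, 32M05, 53D10, 58A30, 34M30}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

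A holomorphic subbundle $\Dscr$ of the tangent bundle of a complex manifold $X$ is a {\em bracket generating distribution} if its local sections and their iterated brackets span $TX$. A holomorphic map from a Riemann surface to $X$ is a {\em horizontal curve} if its differential takes values in $\Dscr$. The best known case is that of a {\em strict complex contact manifold} $(X,\eta)$. Here $\dim X=2n+1\ge3$ and $\Dscr=\ker\eta$ for a holomorphic $1$-form $\eta$ such that $\eta\wedge(d\eta)^n$ has no zeros, and horizontal curves are called {\em Legendrian}.

Let $G$ be a connected complex Lie group with Lie algebra $\ggot$. A left invariant distribution on $G$ is given by a complex subspace $V\subset\ggot$, and it is bracket generating when $V$ generates $\ggot$. A holomorphic curve $F$ is horizontal precisely when
\[
	F^{-1}dF\quad\text{takes values in }V.
\]
For the Heisenberg group one obtains $\C^{2n+1}$ with the contact form $\eta_0=dz+\sum_j x_jdy_j$. For $G=SL_2(\C)$ and $V$ the space of matrices with zero diagonal, one obtains the contact form $z_{11}dz_{22}-z_{21}dz_{12}$.

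We are interested in which complex structures occur on properly embedded horizontal curves. Bryant \cite{Br} realized all compact Riemann surfaces as Legendrian curves in $\mathbb{CP}^3$. All open Riemann surfaces occur in $\C^{2n+1}$ by Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL}, whose theorem includes approximation; jet interpolation was added by Svetina \cite{Sv}. Alarc\'on \cite{Al} proved that all open Riemann surfaces occur in $SL_2(\C)$. Hidalgo \cite{Hi} recently showed that these curves can be chosen to remain embedded modulo the circle $U_1$ of diagonal unitary matrices, and hence in $PSL_2(\C)$. The last two results are existence theorems, obtained by transporting curves from $\C^3$ into $\{z_{11}\neq0\}$. Some assumption on the distribution is needed, since Forstneri\v c \cite{Fo} found contact structures on $\C^{2n+1}$ without nonconstant entire Legendrian curves.

In this paper we solve the problem for all left invariant bracket generating distributions.

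\begin{theorem}\label{th:main}
Let $G$ be a connected complex Lie group and $\Dscr\neq TG$ be a left invariant bracket generating holomorphic distribution. Then every open Riemann surface $M$ admits a proper holomorphic horizontal embedding into $G$.

More precisely, let $K\subset M$ be a Runge compact set, $\Lambda\subset M$ be a closed discrete set, and $k\colon\Lambda\to\N$ be a function. Let $F\colon M\to G$ be a continuous map which is holomorphic and horizontal near $K\cup\Lambda$, with $F|_\Lambda$ proper. Then $F$ is a uniform limit on $K$ of proper horizontal curves $\wt F\colon M\to G$ such that:
\begin{enumerate}[\rm (i)]
\item $\wt F$ is homotopic to $F$ and agrees with $F$ to order $k(p)$ at every $p\in\Lambda$.
\item $d\wt F$ has no zeros in $M\setminus\Lambda$.
\item $\wt F$ is injective if $F|_\Lambda$ is injective.
\end{enumerate}
\end{theorem}

The group need not be linear or Stein, and there is no condition on the rank or the step of $\Dscr$. For instance, one may take any plane which generates a semisimple Lie algebra. Bracket generation is already necessary for interpolation at two points, and properness of $F|_\Lambda$ is obviously necessary. As far as we know, the second part of the theorem is new also for Legendrian curves in $SL_2(\C)$. Theorem \ref{th:precise} below gives in addition injectivity in quotients such as $SL_2(\C)/U_1$, so it contains the main result of \cite{Hi}.

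We call a connected strict complex contact manifold $(X,\eta)$ {\em homogeneous} if a complex Lie group acts on $X$ holomorphically and transitively, preserving $\eta$. The manifolds $\C^{2n+1}$, $SL_2(\C)$, and $PSL_2(\C)$ are of this kind, and so is the quadric $\{\sum_j z_jw_j=1\}\subset\C^{2n+2}$ with the form $\sum_j z_jdw_j$.

\begin{theorem}\label{th:contact}
Every open Riemann surface admits a proper holomorphic Legendrian embedding into every homogeneous strict complex contact manifold.
\end{theorem}

In \cite{AFL,Al}, properness comes from a technique of Alarc\'on and L\'opez \cite{AL}: one coordinate function is kept fixed while another one is enlarged. This relies on explicit formulas for the curves, which are not available for a general pair $(G,V)$. We instead add to $F^{-1}dF$ a term of the form $u(\zeta^N)\,d(\zeta^N)$, where $\zeta$ is a coordinate on an annulus along the boundary and $N$ is large. Where $\zeta^N$ is bounded, the effect is that of a Riemann--Hilbert deformation as in \cite{AF15}. To reach an arbitrary complex structure we must also control the curve on the rest of the annulus, where the new term is exponentially large. We do this by studying the equation $dF=F\,u(t)dt$ and its perturbations near $t=\infty$. The hardest case occurs when $V$ consists of nilpotent matrices and yet generates a simple Lie algebra, as does the span of $E_{12}+E_{23}$ and $E_{21}-E_{32}$ in $\mathfrak{sl}_3(\C)$. It is settled by the algebraic Lemma \ref{lem:algebra}.

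Theorem \ref{th:main} is a counterpart of the theorem of Alarc\'on and Hidalgo \cite{AH} on proper null curves in $SL_2(\C)$. Those curves are directed by a quadric cone, and neither result contains the other. We do not treat nonlinear cones or general invariant distributions on homogeneous spaces, and Theorem \ref{th:contact} asserts existence only.

Finally, a proper Legendrian immersion $F\colon M\to SL_2(\C)$ gives a proper, weakly complete flat front $F\bar F^t$ in hyperbolic space $\mathbb H^3=SL_2(\C)/SU(2)$, whose second fundamental form induces the complex structure of $M$; see \cite[Section 1]{Al}. Prescribing immersed Legendrian germs in Theorem \ref{th:main}, we obtain the following extension of \cite[Corollary 1.2]{Al}.

\begin{corollary}
Let $\Lambda$ be a closed discrete subset of an open Riemann surface $M$. Every proper map $\Lambda\to\mathbb H^3$ extends to a proper, weakly complete flat front $M\to\mathbb H^3$ whose associated complex structure is that of $M$.
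\end{corollary}

\subsection*{Organization of the paper}
Sections \ref{sec:prelim} and \ref{sec:GP} deal with approximation and general position on compact domains. The deformation is introduced in Section \ref{sec:def}, and the main estimate for it is proved in Section \ref{sec:bound}. Both theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We fix $G$ and a generating subspace $V\subsetneq\ggot$. Thus $G$ is not abelian, $\dim V\ge2$, and $\dim G\ge3$. We also fix a connected open Riemann surface $M$ and a holomorphic $1$-form $\theta$ on $M$ without zeros. See \cite[Chapter 1]{AFLbook} for the classical function theory that we use.

A compact set in $M$ is {\em Runge} if its complement has no relatively compact components. A {\em compact domain} is a nonempty, smoothly bounded, compact subsurface of $M$, possibly disconnected. Holomorphic maps and horizontal curves on a compact set are understood to be defined on a neighborhood of it. A compact domain $K'$ is a {\em collar extension} of a connected compact domain $K\subset\mathring K'$ if $K'\setminus\mathring K$ is a union of disjoint annuli, each having one boundary curve in $bK$ and the other in $bK'$.

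\smallskip
\noindent{\em Convention.} In all lemmas about a curve $F$ on a compact domain $K$, we are given a finite set $A\subset\mathring K$ and an integer $k\ge1$. {\em Approximation} means uniform approximation by maps having the same $k$-jets as $F$ on $A$.
\smallskip

On a compact interval, the solution of $g^{-1}\dot g=f$ depends continuously on $f\in L^1$, and holomorphically on holomorphic parameters. By the Chow--Rashevskii theorem \cite[Chapter 2]{Mo}, every path in $G$ is a uniform limit of paths with the same endpoints for which $g^{-1}\dot g$ is piecewise constant with values in $V$. For a polynomial $u\colon\C\to V$ let $\gamma_u\colon\C\to G$ be the solution of
\[
	\gamma_u^{-1}\gamma_u'=u,\qquad \gamma_u(0)=1.
\]
Since polynomials are dense in $L^1$, we have:
\begin{equation}\label{eq:Chow}
\text{\em any finitely many nonempty open subsets of $G$ are all met by some $\gamma_u$.}
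\end{equation}

\subsection{The holonomy map}
Let $K'$ be a connected compact domain. A {\em spine} of $K'$ is a finite graph $C\subset\mathring K'$ with smooth oriented edges $C_1,\ldots,C_l$ which is a deformation retract of $K'$ and has the points of $A$ among its vertices. For $f\in L^1(C,V)$ let $P_i(f)$ be the final value of the solution of $g^{-1}dg=f\theta$ along $C_i$ starting at $1$, and put $P=(P_1,\ldots,P_l)$.

Suppose that $F\colon C\to G$ satisfies $F^{-1}dF=f\theta$, and that $\wt f$ is a holomorphic map from $K'$ or $\mathring K'$ to $V$ with $P(\wt f)=P(f)$. Then $\wt f\theta$ has trivial monodromy. Hence $\wt f\theta=\wt F^{-1}d\wt F$ for a horizontal curve $\wt F$ which equals $F$ at the vertices. The next lemma is a nonabelian version of the period dominating sprays of \cite{AF14}.

\begin{lemma}\label{lem:spray}
In this situation, assume for each $i$ that the spaces $\Ad_{F(p)}V$, $p\in C_i$, span $\ggot$. Then there is a finite dimensional space $\Hcal$ of holomorphic maps $K'\to V$, with vanishing $k$-jets at the vertices, such that $\Hcal\ni h\mapsto P(f+h)\in G^l$ is biholomorphic near $0$. If $f_N\to f$ in $L^1(C,V)$, there are $h_N\to0$ in $\Hcal$ with $P(f_N+h_N)=P(f)$ for large $N$.
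\end{lemma}
\begin{proof}
Up to an isomorphism of the target, the differential of $P$ at $f$ is
\[
	h\longmapsto\Big(\int_{C_i}\Ad_F(h)\,\theta\Big)_{i=1,\ldots,l}\in\ggot^l.
\]
By assumption it is surjective on $L^1(C,V)$. The graph $C$ is Runge in a neighborhood of $K'$, so by Mergelyan's theorem the holomorphic maps with the required zeros are dense in $L^1(C,V)$. This gives $\Hcal$. The last assertion holds because the holomorphic maps $h\mapsto P(f_N+h)$ converge uniformly near $0\in\Hcal$ to a locally biholomorphic map.
\end{proof}

A horizontal curve $F$ is {\em nondegenerate} if the spaces $\Ad_{F(p)}V$ span $\ggot$ as $p$ ranges over any one component of its domain. By the identity principle the same then holds on every nontrivial arc. The following proof uses that degeneracy has infinite codimension, a phenomenon established for real analytic distributions by del Pino and Shin \cite{PS}.

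\begin{lemma}\label{lem:nondeg}
Every horizontal curve $F$ on a compact domain $K$ can be approximated by nondegenerate ones.
\end{lemma}
\begin{proof}
We may assume that $K$ is connected. Put $V_1=V$ and $V_{j+1}=V_j+[V,V_j]$, and fix a basis of $\ggot$ adapted to this flag. Write $F^{-1}dF=f\theta$, and take derivatives with respect to $\theta$.

If $F$ is degenerate, there is $\lambda\in\ggot^*\setminus\{0\}$ such that $\mu=\lambda\circ\Ad_F$ vanishes identically on $V$. Let $j$ be maximal with $\mu|_{V_j}\equiv0$. For some basis vector $w\in V_j$ we then have $\mu(w)\equiv0$, while $\mu([V,w])\neq0$ off a discrete set. Since $\mu'=\mu\circ\ad_f$, differentiating $\mu(w)\equiv0$ gives
\[
	\mu([f^{(i)},w])+\big(\text{a universal polynomial in }\mu,f,\ldots,f^{(i-1)}\big)=0,\qquad i\ge0.
\]
For a fixed value of $\mu$ with $\mu([V,w])\ne0$, the first $N$ equations define a subvariety of codimension $N$ in $V^N$. Let $\mu$ and $w$ vary and take the closure. We get an algebraic set $Z\subset V^N$ of codimension at least $N-\dim G$ which contains $(f,\ldots,f^{(N-1)})(p)$ for every degenerate curve and every point $p$.

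Choose a spine with $l$ edges, a point $p\in\mathring K\setminus A$, and $N>(l+1)\dim G$. Take a space of holomorphic maps $h\colon M\to V$, with vanishing $k$-jets on $A$, on which $h\mapsto(h,\ldots,h^{(N-1)})(p)$ is an isomorphism onto $V^N$. In this space the analytic set $\{P(f+h)=P(f)\}$ has codimension at most $l\dim G$ at $0$. So it contains arbitrarily small $h$ for which the jet of $f+h$ at $p$ is not in $Z$. Integrating $(f+h)\theta$ finishes the proof.
\end{proof}

\subsection{A Mergelyan theorem for horizontal curves}
We call $S=K\cup\Gamma$ {\em admissible} if $K$ is a compact domain and $\Gamma$ is a finite, possibly empty, union of disjoint smooth arcs, each of which meets $K$ transversely and exactly at its two endpoints.

\begin{lemma}\label{lem:Mergelyan}
Let an admissible set $S=K\cup\Gamma\subset\mathring K'$ be a deformation retract of a connected compact domain $K'$. Every continuous map $F\colon S\to G$ whose restriction to $K$ is a horizontal curve can be approximated on $S$ by nondegenerate horizontal curves on $K'$.
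\end{lemma}
\begin{proof}
By Lemma \ref{lem:nondeg} and the Chow--Rashevskii theorem, we may assume that $F$ is nondegenerate on $K$, and piecewise smooth and horizontal on $\Gamma$. Write $F^{-1}dF=f\theta$. Choose a spine $C$ with $\Gamma\subset C\subset S$ and all vertices in $\mathring K$. Each edge contains an arc in $K$, so Lemma \ref{lem:spray} applies. Mergelyan's theorem with interpolation gives holomorphic maps $f_N\colon K'\to V$, with the $k$-jets of $f$ on $A$, which tend to $f$ uniformly on $K$ and in $L^1(\Gamma)$. It remains to integrate $(f_N+h_N)\theta$.
\end{proof}

\section{A general position result for horizontal curves}\label{sec:GP}

We follow the transversality scheme of \cite{AF14,Al,Hi}.

\begin{lemma}\label{lem:GP}
Let $F$ be a horizontal curve on a connected compact domain $K$. Let $Y_1\subset K\setminus A$ and $Y_2\subset K\times(K\setminus A)$ be compact sets, with $Y_2$ disjoint from the diagonal. Let $\Psi$ be a smooth map from $G$ to a manifold, of real rank at least $5$ everywhere. Then $F$ can be approximated by horizontal curves $\wt F$ on $K$ such that $d\wt F\ne0$ on $Y_1$ and $\Psi(\wt F(p))\neq\Psi(\wt F(q))$ for all $(p,q)\in Y_2$.
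\end{lemma}
\begin{proof}
We may assume that $F$ is nondegenerate on a collar extension $K'$. Write $F^{-1}dF=f\theta$. Let $\mathcal B$ be the Banach space of bounded holomorphic maps $\mathring K'\to V$ with vanishing $k$-jets on $A$. Choose a spine with vertex set $B$, and a point $p_0\in B$. By Lemma \ref{lem:spray}, the map
\[
	G\times\mathcal B\to G\times G^l,\qquad (g,h)\mapsto(g,P(f+h)),
\]
is a submersion at $(F(p_0),0)$. Embed $G^B$ in $G\times G^l$ by recording the value at $p_0$ and, for every edge, the quotient $g_-^{-1}g_+$ of the values at its endpoints. The elements of $G^B$ which equal $F$ on $A$ form a submanifold, so its preimage $\Mcal$ is a Banach manifold near $(F(p_0),0)$. The points of $\Mcal$ are the horizontal curves $\wt F$ near $F$ with the same $k$-jets on $A$. In particular, $\Mcal$ does not depend on the spine.

By construction, the evaluation map $\Mcal\to G^{B\setminus A}$ is a submersion. Since the maps in $\Hcal$ vanish on $B$, so is $(g,h)\mapsto h(q)\in V$ for every $q\in B\setminus A$. Any two points of $K$ may be included in $B$. Thus, for $(p,q)\in Y_2$, we can move $\wt F(q)$ in every direction while keeping $\wt F(p)$ fixed.

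If $\Psi(F(p))=\Psi(F(q))$, compose $\Psi$ with a local map to $\R^5$ to get a map $\Psi_1$, defined near $F(p)$ and $F(q)$, which is a submersion at $F(q)$. Then $\Psi_1(\wt F(q'))-\Psi_1(\wt F(p'))$ is submersive in $\wt F\in\Mcal$ for $(p',q',\wt F)$ near $(p,q,F)$. Finitely many such neighborhoods cover the coincidences in $Y_2$. Likewise, finitely many neighborhoods on which $(f+h)(q')$ is submersive cover the zeros of $f$ in $Y_1$. All these maps remain submersive on a suitable finite dimensional submanifold of $\Mcal$ through $F$. Since $4<5$ and $2<\dim_\R V$, Sard's theorem shows that almost every $\wt F$ near $F$ in this submanifold has the required properties.
\end{proof}

\section{A deformation result for horizontal curves}\label{sec:def}

Let $K'$ be a collar extension of $K$ and put $\Omega=\mathring K'\setminus K$. Choose $\zeta\colon\Omega\to\C_*=\C\setminus\{0\}$ mapping each component biholomorphically onto an annulus $\{r_0<|\zeta|<r_1\}$, where $r_0<1<r_1$ and the inner circle corresponds to $bK$. By rescaling $\zeta$ we can place $\{|\zeta|\le1\}$ in any neighborhood of $bK$. We always do this so that the strict inequalities which a given curve satisfies on $bK$ hold on $\{|\zeta|\le1\}$ as well. For $N\in\N$ we write
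\[
	t=\zeta^N.
\]
Let $u\colon\C_*\times\C\to V$ be holomorphic; it may be chosen separately for each component of $\Omega$. Let $\gamma(\zeta,t)$ be the solution of $\gamma^{-1}\di_t\gamma=u$ with $\gamma(\zeta,0)=1$.

\begin{lemma}\label{lem:def}
Let $F$ be a nondegenerate horizontal curve on $K'$. For large $N$ there are horizontal curves $F_N\colon\mathring K'\to G$ which approximate $F$ on $K$ as $N\to\infty$ and satisfy:
\begin{enumerate}[\rm (a)]
\item $F_N^{-1}dF_N=F^{-1}dF+u(\zeta,t)\,dt+o(1)\theta$, locally uniformly on $\Omega$.
\item For every $T>0$, the distance between $F_N$ and $F\cdot\gamma(\zeta,t)$ tends to $0$ uniformly on $\{|t|\le T\}\subset\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F^{-1}dF=f\theta$. Choose $r_*<1$ close to $1$ and a smooth function $\chi$ equal to $0$ near $K$ and to $1$ on $\{|\zeta|\ge r_*\}$. Put $\beta_N=\chi u(\zeta,t)dt/\theta$. The forms $\bar\di\beta_N$ are supported in a fixed compact subset of $\{|\zeta|\le r_*\}$ and tend uniformly to $0$. So $\bar\di g_N=\bar\di\beta_N$ has solutions $g_N\to0$ uniformly on $K'$. After subtracting small holomorphic maps, we may assume that the $k$-jets of $g_N$ vanish on $A$. The holomorphic maps $f_N=f+\beta_N-g_N$ tend to $f$ on $K\cup\{|\zeta|\le r_*\}$. Apply Lemma \ref{lem:spray} to a spine in $\mathring K$, and define $F_N$ by integrating $(f_N+h_N)\theta$. Then (a) holds, and $F_N\to F$ uniformly on $K\cup\{|\zeta|\le r_*\}$.

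It remains to check (b) at a point $\zeta_1$ with $r_*\le|\zeta_1|\le T^{1/N}$. On the radial segment from $\{|\zeta|=r_*\}$ to $\zeta_1$ put $\Phi=F_N\cdot\gamma(\zeta_1,t)^{-1}$. Then
\[
	\Phi^{-1}d\Phi=\Ad_{\gamma(\zeta_1,t)}\Big(f\theta+o(1)\theta+\big(u(\zeta,t)-u(\zeta_1,t)\big)dt\Big).
\]
We have $\Ad_{\gamma(\zeta_1,t)}=1+O(|t|)$, and both $\int|t|\,|d\zeta|$ and $\int|\zeta-\zeta_1|\,|dt|$ are $O(1/N)$. Hence $\Phi^{-1}d\Phi-f\theta\to0$ in $L^1$ on the segment, uniformly in $\zeta_1$. Since $\Phi\to F$ at the initial point, the same holds at $\zeta_1$.
\end{proof}

By Lemma \ref{lem:Mergelyan}, we may apply Lemma \ref{lem:def} to any horizontal curve on $K$ after a preliminary approximation, and we may first enlarge $K'$ slightly. We shall do so without further mention. Our first application puts the whole boundary of a curve in a favorable position, at a bounded cost.

\begin{lemma}\label{lem:position}
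Let $w_1,\ldots,w_s$ be nonzero vectors in finite dimensional normed holomorphic representations of $G$. Let $\|g\|_i$ be the operator norm of $g$ on the span $W_i$ of $Gw_i$. There are $c>0$ and a compact set $L\subset G$ with the following property.

If $K'$ is a collar extension of $K$, every horizontal curve $F$ on $K$ can be approximated by horizontal curves $\wt F$ on compact domains $\wt K$ such that $K\subset\wt K$ and $\wt K\subset K'$ are collar extensions,
\[
	\wt F(\wt K\setminus\mathring K)\subset F(bK)L,\qquad\text{and}\qquad
	|\wt Fw_i|>c\|\wt F\|_i\ \text{ on $b\wt K$ for all $i$}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Chow} there is a polynomial $u$ such that $\gamma_u(\C)w_i$ spans $W_i$ for every $i$. Let $g_i$ be nonzero endomorphisms of $W_i$. The maps $t\mapsto g_i\gamma_u(t)w_i$ have isolated zeros. So there are $\rho\in[1,2]$, $\vartheta\in[0,2\pi)$, and $c_1>0$ such that, for all $i$,
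\[
	|g_i\gamma_u(t)w_i|>c_1\|g_i\|_i\quad\text{on }\{|t|=\rho\}\cup\{1\le|t|\le2,\ \arg t=\vartheta\}.
\]
By compactness of the unit spheres, $c_1$ can be chosen independently of $(g_i)$. Let $L$ be a compact neighborhood of $\gamma_u(\{|t|\le3\})$.

Apply Lemma \ref{lem:def} with this $u$, and consider one component of $\Omega$. For $j\in\mathbb Z$ let $p_j$ be the point with $|\zeta|=1$ and $\arg\zeta=2\pi j/N$. Let $\rho_j,\vartheta_j$ correspond to the endomorphisms given by $F(p_j)$, and put $\phi_j=(2\pi j+\vartheta_j)/N$. Join the consecutive arcs
\[
	\{|t|=\rho_j,\ \phi_j\le\arg\zeta\le\phi_{j+1}\}
\]
by radial segments at the angles $\phi_j$. This gives a Jordan curve going once around the annulus. Its $j$-th arc and segment are within $O(1/N)$ of $p_j$. By Lemma \ref{lem:def}(b), for large $N$ we have $|F_Nw_i|>\frac{c_1}2\|F\|_i\ge c\|F_N\|_i$ on this curve, with $c$ depending only on $c_1$ and $L$. Round the corners, let $\wt K$ be bounded by the resulting curves, and take $\wt F=F_N$. The inclusion also follows from Lemma \ref{lem:def}(b), if $\{|\zeta|\le1\}$ is close enough to $bK$.
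\end{proof}

\section{A lower bound in irreducible representations}\label{sec:bound}

In this section we fix an irreducible holomorphic representation $G\to SL_n(\C)$, $n\ge2$, and identify $V$ and all curves with their images. Thus $V\subset\mathfrak{sl}_n(\C)$ has no nontrivial invariant subspace. Polynomials with values in the image of $V$ are lifted by a linear section. We write $\|\cdot\|$ for the operator norm, and use $\|\cdot\|_i$ as in Lemma \ref{lem:position}.

\begin{proposition}\label{pr:bound}
There are a polynomial $u\colon\C\to V$ and finitely many nonzero decomposable vectors $w_i\in\bigwedge^{d_i}\C^n$, $0<d_i<n$, such that for every $c>0$ there is $c'>0$ with the following property. If the curve $F$ in Lemma \ref{lem:def} satisfies
\[
	|Fw_i|>c\|F\|_i\quad\text{and}\quad\|F\|_i>R\ge1\qquad\text{on $\{|\zeta|\le1\}$ for all $i$},
\]
and $K''\subset\mathring K'$ is compact, then $\|F_N\|\ge c'R^{1/n}$ on $K''\cap\Omega$ for all large $N$.
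\end{proposition}

We shall use the following elementary fact twice:
\begin{equation}\label{eq:trace}
\begin{gathered}
\text{\em if $J$ is not nilpotent and $\tr J=\tr J^2=0$, then}\\
\text{\em every nonzero multiple of $J$ has an eigenvalue with positive real part.}
\end{gathered}
\end{equation}
Indeed, otherwise the eigenvalues of that multiple, which add up to zero, are all imaginary. The sum of their squares is then negative.

\subsection{Spaces of nilpotent matrices}
Assume in this subsection that all elements of $V$ are nilpotent. We pass to a scalar equation by a cyclic vector and then shear it, as in the classical theory of irregular singular points; cf.\ \cite{Wa}.

Let $u_0,u_1,\ldots$ be independent variables in $V$, let $\di$ be the derivation with $\di u_i=u_{i+1}$, and put $\nabla=\di+u_0$. If $\Pi$ is a function of these variables and $u$ is a holomorphic map to $V$, let $\Pi[u]=\Pi(u,u',\ldots)$. Fix $\ebf\in\C^n\setminus\{0\}$. If $\gamma'=\gamma u$, then
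\[
	(\gamma\ebf)^{(j)}=\gamma\cdot(\nabla^j\ebf)[u].
\]
So the Wronskian of the components of $\gamma_u\ebf$ is $\Delta[u]$, where $\Delta=\det(\ebf,\nabla\ebf,\ldots,\nabla^{n-1}\ebf)$. By \eqref{eq:Chow} and irreducibility, $\Delta$ is a nonzero polynomial. Therefore
\begin{equation}\label{eq:scalar}
	\nabla^n\ebf=\sum_{j=1}^na_j\nabla^{n-j}\ebf,\qquad a_j=\Delta_j/\Delta,
\end{equation}
with polynomials $\Delta_j$ in $u_0,\ldots,u_{n-1}$. If $u_i$ is given weight $i+1$, then $a_j$ has weight $j$. Put $\deg a_j=\deg\Delta_j-\deg\Delta$, using the ordinary total degree with $\deg0=-\infty$, and set
\[
	r=\max_j\frac{\deg a_j}{j}.
\]

\begin{lemma}\label{lem:algebra}
We have $r>0$, $\deg a_1<r$, and $\deg a_2<2r$.
\end{lemma}
\begin{proof}
Suppose that $r\le0$. The derivation $\di$ does not raise degrees. By \eqref{eq:scalar} and induction, every $\nabla^m\ebf$ is then a combination of $\ebf,\ldots,\nabla^{n-1}\ebf$ with coefficients of degree at most $0$, so it has degree less than $n$. By Taylor's formula, $\gamma_{\lambda u}(t)\ebf$ is a polynomial of degree less than $n$ in $\lambda$, for every polynomial $u$. By approximation in $L^1$, the same is true of $\exp(\lambda s_1v_1)\cdots\exp(\lambda s_nv_n)\ebf$ for all $v_i\in V$ and $s_i\in\C$. The coefficient of $s_1\cdots s_n$ gives $v_1\cdots v_n\ebf=0$. Hence $V$ annihilates a nonzero vector, contrary to irreducibility. Thus $r>0$. Since $a_1=\di\Delta/\Delta$, we also get $\deg a_1\le0<r$.

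Consider the rational functions
\[
	c_j=\lim_{\lambda\to+\infty}\lambda^{-rj}a_j(\lambda u_0,\ldots,\lambda u_{n-1}).
\]
They are not all zero, and $c_j$ is homogeneous of degree $rj$ and weight $j$. We have to prove that $c_2=0$.

We first show that {\em each $c_j$ is a polynomial}. Let $\Rcal$ be the ring of polynomials in $u_0,\ldots,u_{n-1}$ and $\Kcal$ be its field of fractions. For this step redefine $\di u_{n-1}=0$, which does not affect \eqref{eq:scalar}. Write $r=m_1/m_2$ with coprime $m_1,m_2\in\N$, and let
\[
	D=\hbar^{m_1}(\di+\hbar^{-m_2}u_0)
\]
act on the space $\Kcal((\hbar))^n$ of formal Laurent series. Replacing $u_i$ by $\hbar^{-m_2}u_i$ in \eqref{eq:scalar} gives
\[
	D^n\ebf=\sum_j\big(c_j+O(\hbar)\big)D^{n-j}\ebf.
\]
So $D$ preserves the lattice $\Lcal=\bigoplus_{j<n}\Kcal[[\hbar]]D^j\ebf$. As $m_1>0$, it induces a $\Kcal$-linear endomorphism $\overline D$ of $\Lcal/\hbar\Lcal$, with characteristic polynomial $x^n-\sum_jc_jx^{n-j}$. For some $m\in\N$ we have
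\begin{equation}\label{eq:lattice}
	\hbar^m\Kcal[[\hbar]]^n\subset\Lcal\subset\hbar^{-m}\Kcal[[\hbar]]^n.
\end{equation}
The $\Rcal[\hbar]$-module $\Lcal\cap\Rcal[\hbar,\hbar^{-1}]^n$ is $D$-invariant and contains all $D^j\ebf$. It lies in $\hbar^{-m}\Rcal[\hbar]^n$, so it is finitely generated. Its image in $\Lcal/\hbar\Lcal$ is thus a finitely generated $\overline D$-invariant $\Rcal$-module which spans $\Lcal/\hbar\Lcal$ over $\Kcal$. By the Cayley--Hamilton theorem, $\overline D$ satisfies a monic equation over $\Rcal$. Its eigenvalues, and hence the $c_j$, are integral over $\Rcal$. Since $\Rcal$ is integrally closed, $c_j\in\Rcal$.

Suppose now that $c_2\ne0$. Being a homogeneous polynomial of weight $2$, it is either a quadratic form in $u_0$, and $r=1$, or a linear form $\ell(u_1)$, and $r=1/2$.

If $r=1$, then $D=\hbar\di+u_0$. Since $u_0^n=0$, the operator $D^n$ maps $\Kcal[[\hbar]]^n$ into $\hbar\Kcal[[\hbar]]^n$. By \eqref{eq:lattice}, $\overline D$ is nilpotent. So all $c_j$ vanish, a contradiction.

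If $r=1/2$, consider a local change of variable $\varphi$. It replaces $\gamma$ by $\gamma\circ\varphi$ and $u$ by $\wt u=(u\circ\varphi)\varphi'$. The chain rule in the scalar equation for $\gamma\ebf$ gives
\[
	a_2[\wt u]=(\varphi')^2\,a_2[u]\circ\varphi+\beta_1\,a_1[u]\circ\varphi+\beta_0,
\]
where $\beta_0,\beta_1$ depend only on $\varphi$. Take $u$ generic, replace it by $\lambda u$, divide by $\lambda$, and let $\lambda\to+\infty$. We get $\ell(\wt u')=(\varphi')^2\ell(u'\circ\varphi)$, that is, $\varphi''\ell(u\circ\varphi)=0$. Hence $\ell=0$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:model}
There are a polynomial $u\colon\C\to V$, a number $\kappa>0$, and a matrix $J$ as in \eqref{eq:trace} with the following property. Let $\epsilon(t)$ be a holomorphic $V$-valued function with $|\epsilon^{(j)}|\le1$ for $0\le j<n$, and let the row vector $y$ solve $y'=y(u+\epsilon)$. Then
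\[
	z=\big(y\ebf,\ t^{-\kappa}(y\ebf)',\ \ldots,\ t^{-(n-1)\kappa}(y\ebf)^{(n-1)}\big)
\]
satisfies
\begin{equation}\label{eq:z}
	z'=t^\kappa z\,(J+o(1)),
\end{equation}
where $o(1)\to0$ as $t\to\infty$, uniformly in $\epsilon$. For large $|t|$ the map $y(t)\mapsto z(t)$ is a linear isomorphism. It depends continuously on the jet of $\epsilon$ at $t$, and its norm is bounded by a fixed power of $|t|$.
\end{lemma}
\begin{proof}
Let $\Pi$ range over $\Delta$ and the nonzero $\Delta_j$. Let $d=\deg\Pi$, and let $\Pi^{\rm top}$ be the homogeneous part of degree $d$. Choose a polynomial $w\colon\C\to V$ with $\Pi^{\rm top}[w]\not\equiv0$ for every $\Pi$, and put $u=t^mw$. Then $t^{-md}\Pi^{\rm top}[u]$ is a polynomial in $m,t,t^{-1}$, and it is nonzero for $m=0$. So for all large $m$ its degree $s$ in $t$ is independent of $m$. Moreover,
\[
	\Pi[u+\epsilon]-\Pi^{\rm top}[u]=O\big(|t|^{(m+\deg w)(d-1)}\big),
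\]
which is $o(|t|^{md+s})$ if $m$ is large. Thus $\Delta[u+\epsilon]\ne0$ for large $|t|$, and for every nonzero $a_j$ we have
\[
	a_j[u+\epsilon]=b_jt^{\kappa_j}(1+o(1)),
\]
where $b_j\neq0$ and $\kappa_j-m\deg a_j$ is independent of $m$. Put $\kappa_j=-\infty$ if $a_j=0$, and let $\kappa=\max_j\kappa_j/j$. By Lemma \ref{lem:algebra} we can fix $m$ so large that $\kappa>0$, $\kappa_1<\kappa$, and $\kappa_2<2\kappa$.

Since $(y\ebf)^{(j)}=y\,(\nabla^j\ebf)[u+\epsilon]$, the assertions about $y\mapsto z$ hold. Equation \eqref{eq:scalar} gives \eqref{eq:z}, with $J$ the companion matrix of $x^n-\sum_{\kappa_j=j\kappa}b_jx^{n-j}$. This polynomial differs from $x^n$ and has no terms of degree $n-1$ or $n-2$. So $J$ is as required.
\end{proof}

\subsection{Proof of Proposition \ref{pr:bound}}
We have $\|F\|\ge R^{1/n}$ on $\{|\zeta|\le1\}$. Lemma \ref{lem:def}(b) therefore gives the estimate on $\{|t|\le T\}$, for any $T$ which depends only on $c$. On compact subsets of $\{|\zeta|\ge1\}$ we use $t$ as a local coordinate. Since $d\zeta=\zeta\,dt/(Nt)$, Lemma \ref{lem:def}(a) reads
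\begin{equation}\label{eq:perturbed}
	F_N'=F_N(u+\epsilon),\qquad \epsilon(t)\in V,\quad\sup|\epsilon|=O(1/N).
\end{equation}
By the Cauchy estimates, each derivative of $\epsilon$ is also $O(1/N)$ where $|t|\ge2$. There are two cases.

\smallskip
\noindent{\em Case 1: $V$ contains an element $v$ which is not nilpotent.} We use block diagonalization by a Riccati equation; cf.\ \cite{Wa}. As $\tr v=0$, there is a nontrivial $v$-invariant splitting $\C^n=E_1\oplus E_2$ such that $v_1=v|_{E_1}$ and $v_2=v|_{E_2}$ have disjoint spectra. The operator $\mathcal AZ=Zv_1-v_2Z$ on $\operatorname{Hom}(E_1,E_2)$ is invertible. Multiply $v$ by a scalar so that no eigenvalue of $\mathcal A$ is real or imaginary. Take $u=v$ and $T=2$, and let $w_i$ span the top exterior power of $E_i$, $i=1,2$.

Let $p\in K''\cap\Omega$ with $|t_1|\ge2$, where $t_1=t(p)$. For some fourth root of unity $t_0$, the rectangle
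\[
	\Sigma=t_0\cdot\{1\le\Re t\le|t_1|,\ |\Im t|\le|t_1|\}
\]
contains $t_1$. It also contains $t_0$, and $1\le|t|\le2|t_1|$ on it. For large $N$, the branch of $t^{1/N}$ through $p$ lifts $\Sigma$ into a fixed compact subset of $\Omega$. So \eqref{eq:perturbed} holds on $\Sigma$. The point $t_0$ lifts to a point $p_0$ with $|\zeta(p_0)|=1$.

The operator $\di_t-\mathcal A$ has a right inverse on bounded holomorphic functions on $\Sigma$, with a bound independent of $\Sigma$. Indeed, on the generalized eigenspace of $\mathcal A$ with eigenvalue $\mu$ take
\[
	g\longmapsto\int_{t_\mu}^te^{(t-s)\mathcal A}g(s)\,ds,
\]
where $t_\mu$ is the vertex at which $\Re(\mu t)$ is largest. On the segment from $t_\mu$ to $t$ we have $\Re(\mu(t-s))\le-\delta|t-s|$, with $\delta=\min\{|\Re\mu|,|\Im\mu|\}>0$. This gives the bound.

Write $B=v+\epsilon$ in blocks. By the contraction principle, the equation
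\[
	Z'=ZB_{11}-B_{22}Z-B_{21}+ZB_{12}Z
\]
has a solution $Z=O(1/N)$ on $\Sigma$. Its graph is invariant under the equation $\xi'=-B\xi$, which says that $F_N\xi$ is constant. The same applies with $E_1$ and $E_2$ interchanged. Taking top exterior powers of the two graphs, we obtain multivectors
\[
	\xi_i(t)=\lambda_i(t)\big(w_i+O(1/N)\big),\qquad \lambda_i(t)\in\C,\quad\lambda_i(t_0)=1,
\]
such that $F_N\xi_i$ is constant on $\Sigma$. Since $\det F_N=1$, the product $\xi_1\wedge\xi_2$ is constant, so $\lambda_1\lambda_2=1+O(1/N)$. Hence $|\xi_i(t_1)|\le2|w_i|$ for some $i$, and Lemma \ref{lem:def}(b) gives
\[
	2|w_i|\,\|F_N(p)\|^{d_i}\ge|F_N(p_0)\xi_i(t_0)|=|e^{t_0\tr v_i}|\,|F(p_0)w_i|+o(1),
\]
uniformly in $p$. As $|F(p_0)w_i|>cR$, the estimate follows.

\smallskip
\noindent{\em Case 2: All elements of $V$ are nilpotent.} Take $u,\kappa,J$ from Lemma \ref{lem:model}. Fix an angle $\vartheta$ and put $J_\vartheta=e^{\sqrt{-1}(\kappa+1)\vartheta}J$. By \eqref{eq:trace}, some eigenvalues of $J_\vartheta$ have positive real part. Choose $\beta>0$ smaller than all these positive real parts. Split row vectors as $z=z_++z_-$ according to the expanding and contracting subspaces of $J_\vartheta-\beta$, and put
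\[
	Q(z)=4\int_{-\infty}^0|z_+e^{s(J_\vartheta-\beta)}|^2ds-4\int_0^\infty|z_-e^{s(J_\vartheta-\beta)}|^2ds.
\]
This Hermitian form takes some positive values, and $\dot Q\ge2\beta Q+2|z|^2$ along solutions of $\dot z=zJ_\vartheta$. By \eqref{eq:z} there are a small $\delta>0$ and a large $T_0\ge2$ such that
\begin{equation}\label{eq:cone}
	\frac{d}{ds}Q(z)\ge|t|^\kappa\big(2\beta Q(z)+|z|^2\big)
\end{equation}
on every segment in $\{|t|\ge T_0,\ |\arg t-\vartheta|\le2\delta\}$ whose direction is within $2\delta$ of $\vartheta$. Here $s$ is arc length.

First let $\epsilon=0$, so that $y=y_0\gamma_u$. On the ray $\arg t=\vartheta$ put $\tau=|t|^{\kappa+1}/(\kappa+1)$. Then \eqref{eq:cone} becomes
\[
	\frac{d}{d\tau}\big(e^{-2\beta\tau}Q(z)\big)\ge e^{-2\beta\tau}|z|^2.
\]
The rows $y_0$ with $\int^\infty e^{-2\beta\tau}|z|^2d\tau<\infty$ form a linear subspace. It is proper, because the integrand is bounded away from zero once $Q(z)>0$. Choose a column $w\ne0$ annihilated by this subspace. If $y_0w\neq0$, the integral diverges, so $Q(z)>0$ at some point $t_*$ of the ray. By \eqref{eq:cone}, $Q(z)>0$ on the whole sector $\{|\arg(t-t_*)-\vartheta|\le2\delta\}$. This sector contains all points of large modulus with $|\arg t-\vartheta|\le\delta$. The same $t_*$ works for all rows near $y_0$.

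Cover the circle by finitely many of the intervals $[\vartheta-\delta,\vartheta+\delta]$, and let $w_i\in\C^n$ and $Q_i$ be the corresponding vectors and forms. By irreducibility, $\|\cdot\|_i=\|\cdot\|$. Given $c$, compactness provides $c_1>0$ such that every matrix $g\neq 0$ with $|gw_i|\ge c\|g\|$ for all $i$ admits a unit row $\ell$ with
\[
	\ell g/\|g\|\in\mathcal Y:=\{y_0\colon |y_0|\le1,\ |y_0w_i|\ge c_1\text{ for all }i\}.
\]
As $\mathcal Y$ is compact, there are a large $T$ and $c_2>0$ such that $Q_i(z(t))\ge2c_2$ whenever $\epsilon=0$, $y_0\in\mathcal Y$, $|t|=T$, and $\arg t$ is in the $i$-th interval. These constants depend only on $c$.

Now follow a radial segment outwards from a point $p_0$ with $|\zeta(p_0)|=1$. Along it $t$ moves on a ray, whose argument lies in the $i$-th interval, say. Choose $\ell$ for $g=F(p_0)$ and put $y=\ell F_N/\|F(p_0)\|$. By Lemma \ref{lem:def}(b) and \eqref{eq:perturbed}, for large $N$ we have $Q_i(z)\ge c_2$ at $|t|=T$, uniformly in $p_0$. From there on, \eqref{eq:cone} gives $Q_i(z)\ge c_2e^{2\beta(|t|-T)}$. Since $|z|/|y|$ is bounded by a fixed power of $|t|$, we get $|y|\ge c_3$, where $c_3>0$ depends only on $c$. Thus $\|F_N\|\ge c_3R$ on the part of $K''\cap\Omega$ where $|t|\ge T$. \qed

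\section{Proofs of Theorems \ref{th:main} and \ref{th:contact}}\label{sec:proof}

Properness will be measured in a quotient of $G$.

\begin{lemma}\label{lem:quotient}
There is a surjective holomorphic homomorphism $\pi$ from $G$ onto one of the following groups:
\begin{itemize}
\item[\rm (S)] the adjoint group of a simple Lie algebra $\mathfrak s$, acting on $\mathfrak s$;
\item[\rm (A)] the group of matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ with $a\in\C_*$ and $b\in\C$;
\item[\rm (N)] the additive group $\C^2$, with coordinates $(\alpha,b)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\ggot$ is not solvable, let $G$ act on a simple quotient of $\ggot$. Otherwise let $\mathfrak q$ be a nonabelian quotient of $\ggot$ of least dimension. By Lie's theorem it has an ideal $\C z\ne0$, and $[\mathfrak q,\mathfrak q]=\C z$ by minimality. If $z$ is central, $G$ acts on $\mathfrak q$ through the vector group $1+\ad\mathfrak q$. This group has dimension at least $2$, which gives (N). If $z$ is not central, choose $x$ with $[x,z]=z$. The action of $G$ on the ideal $\C z+\C x$ gives (A).
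\end{proof}

Fix any such $\pi$. In case (S), give $\mathfrak s$ a Hermitian norm invariant under a compact real form $\mathfrak u$. In case (N), put $a=e^\alpha$. Define functions $\sigma\le\nu$ on $G$ by
\[
\text{(S)}\ \ \sigma=\nu=\|\pi\|,\qquad
\text{(A)}\ \ \sigma=\nu=\max\{|a|,|b|\},\qquad
\text{(N)}\ \ \sigma=|b|,\ \ \nu=\max\{|a|,|b|\}.
\]
They have the following properties.
\begin{itemize}
\item[(P1)] There is $v\in V$ such that $\sigma(g\exp(tv))\to\infty$ as $t\to\infty$ in $\C$, uniformly when $\pi(g)$ stays in a compact set.
\item[(P2)] Every path in $G$ with endpoints in $\{\sigma>R\}$ is homotopic, with fixed endpoints, to a path in that set.
\end{itemize}
For (P1), note that $\pi_*V$ generates the Lie algebra of $\pi(G)$, so $\dim\pi_*V\ge2$. In cases (A) and (N), $\pi_*V$ is thus the whole Lie algebra, and we let $\pi_*v$ generate the translations in $b$. In case (S), choose $v$ with $\pi_*v\ne0$ and $\tr((\pi_*v)^2)=0$. Then $\exp(t\pi_*v)$ is either a nonconstant polynomial or, by \eqref{eq:trace}, grows exponentially in all directions.

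For (P2) it suffices that the preimage of $\{\sigma>R\}$ in the universal cover of $G$ be connected. This cover fibres over the universal cover of $\pi(G)$ with connected fibres, so we may check it there. In cases (A) and (N) it is clear in the coordinates $(\log a,b)\in\C^2$. In case (S) the Cartan decomposition identifies the cover with the product of a connected compact group and $\sqrt{-1}\,\mathfrak u$, and $\log\sigma$ is a norm on the second factor, which has dimension at least $3$.

\begin{theorem}\label{th:precise}
The second part of Theorem \ref{th:main} holds with the following additions.
\begin{enumerate}[\rm (a)]
\item If $\Psi$ is a smooth map from $G$ to a manifold, of real rank at least $5$ everywhere, and $\Psi\circ F|_\Lambda$ is injective, then $\wt F$ can be chosen with $\Psi\circ\wt F$ injective.
\item If $\Lambda=\emptyset$, then $\wt F$ can also be chosen with $\nu\circ\wt F\colon M\to[0,\infty)$ proper.
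\end{enumerate}
\end{theorem}

This contains Theorem \ref{th:main}, whose first assertion is the case $K=\Lambda=\emptyset$. To deduce Theorem \ref{th:contact} we construct a substitute for the map $\C^3\to SL_2(\C)$ used in \cite{Al}.

\begin{proof}[Proof of Theorem \ref{th:contact} assuming Theorem \ref{th:precise}]
The action gives a finite dimensional Lie algebra $\mathfrak a$ of complete holomorphic vector fields which preserve $\eta$ and span $TX$. For $\xi\in\mathfrak a$ put $h_\xi=\eta(\xi)$. Then $\xi h_{\xi'}=h_{[\xi,\xi']}$ and $dh_\xi=-d\eta(\xi,\cdot)$. So these functions and the constants form a finite dimensional $\mathfrak a$-module which contains nonconstant functions.

Let $\mathfrak b\subset\mathfrak a$ be a Borel subalgebra. By Lie's theorem there is $\xi_2\in\mathfrak a$ such that $h_2=h_{\xi_2}$ is nonconstant and $\mathfrak bh_2\subset\C h_2+\C$. In a finite dimensional module, a vector annihilated by $\mathfrak b$ is annihilated by $\mathfrak a$. Hence there is $\xi_1\in\mathfrak b$ with
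\[
	\xi_1h_2=c_1h_2+c_0\not\equiv0,\qquad c_1\in\{0,1\},\quad c_0\in\C.
\]
Put $h_1=h_{\xi_1}$ and choose $o\in X$ with $(\xi_1h_2)(o)\ne0$. Let $\phi^1,\phi^2$ be the flows of $\xi_1,\xi_2$. The Reeb field of $\eta$ is invariant under a transitive group, so it is complete. Its flow $\phi^0$ preserves $\eta$ and all $h_\xi$. Define
\[
	\Phi\colon\C^3\to X,\qquad\Phi(s_0,s,y)=\phi^0_{s_0}\phi^2_s\phi^1_y(o),
\]
and let $H(y)=h_2(\phi^1_y(o))$. Then $H'=c_1H+c_0$ has no zeros, and $|H(y)|\to\infty$ as $\Re y\to+\infty$. From $\xi_ih_i=0$ and $\xi_2h_1=-\xi_1h_2$ we get
\[
	h_2\circ\Phi=H(y),\qquad h_1\circ\Phi=h_1(o)-sH'(y),\qquad\Phi^*\eta=ds_0+H(y)ds+h_1(o)dy.
\]
The functions $x=-sH'(y)$, $y$, and $z=s_0+sH(y)+h_1(o)y$ are global coordinates on $\C^3$, and $\Phi^*\eta=dz+xdy$. In particular, $\Phi$ is an immersion.

The form $dz+xdy$ is left invariant for the group law
\[
	(x,y,z)(x',y',z')=(x+x',y+y',z+z'-xy').
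\]
Apply Theorem \ref{th:precise} to this group, with $\pi=(\alpha,b)=(y,x)$, $\Psi=\Phi$, and $K=\Lambda=\emptyset$. Then $\Phi\circ\wt F$ is an injective Legendrian immersion. Along every divergent sequence in $M$ we have $\max\{|e^y|,|x|\}\to\infty$, and therefore $|h_1|+|h_2|\to\infty$. So $\Phi\circ\wt F$ is proper.
\end{proof}

The inductive step in the proof of Theorem \ref{th:precise} is provided by the following lemma.

\begin{lemma}\label{lem:main}
There is $c>0$ with the following property. Let $K'$ be a collar extension of $K$, let $F$ be a horizontal curve on $K$ with $\sigma\circ F\ge R\ge0$ on $bK$, and let $R'>0$. Then $F$ can be approximated on $K$ by horizontal curves $\wt F$ on $K'$ such that:
\begin{enumerate}[\rm (i)]
\item $\nu\circ\wt F>cR-1$ on $K'\setminus\mathring K$.
\item $\sigma\circ\wt F>R'$ on $bK'$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat $R\ge R_0$ for a fixed large $R_0$, and to take $c\le1/R_0$. Indeed, if $R<R_0$ then (i) is void, and by (P1) and Lemma \ref{lem:def} with $u=v$ we can first achieve $\sigma>R_0$ on the boundary of $K\cup\{|t|\le T\}$ for a large $T$. We may also assume that $R'\ge R$. We keep the name $F$ for the successive approximations.

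\smallskip
\noindent{\em Case 1: $\pi$ is of type {\rm (S)}.} The representation on $\mathfrak s$ is irreducible and unimodular, and we omit $\pi$ from the notation. Choose a unit eigenvector of $v$ for each eigenvalue, and apply Lemma \ref{lem:position} to these vectors. We obtain a domain $K_1$ such that $\|F\|>c_1R$ on $K_1\setminus\mathring K$, and $|Fw|>c_1R$ on $bK_1$ for each chosen eigenvector $w$. Here $c_1>0$ is a fixed constant.

Since $\tr v=0$, every matrix $\exp(tv)$ has an eigenvalue of modulus at least $1$. Thus $\|F\exp(tv)\|>c_1R$ near $bK_1$ for all $t\in\C$. Apply Lemma \ref{lem:def} to $K_1$ with $u=v$, and put $K_2=K_1\cup\{|t|\le T\}$. For large $N$ the new curve satisfies $\|F\|>c_1R/2$ on $K_2\setminus\mathring K$. By (P1) we can choose $T$ so that $\|F\|$ is as large as we please on $bK_2$.

Now let $w_i$ be the vectors of Proposition \ref{pr:bound}. They represent nontrivial subspaces of $\mathfrak s$, so they are not fixed by $G$. The simple adjoint group $\pi(G)$ therefore embeds as a closed subgroup of each $SL(W_i)$, and each $\|\cdot\|_i$ is a proper function on it. Apply Lemma \ref{lem:position} to $K_2$ and these vectors. We obtain a domain $K_3$ such that $|Fw_i|>c_2\|F\|_i$ on $bK_3$, with a fixed $c_2>0$, while $\|F\|$ and all $\|F\|_i$ are as large as we please on $K_3\setminus\mathring K_2$.

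Finally, apply Proposition \ref{pr:bound} to $K_3$ and a collar extension of $K'$. If $T$ was chosen large enough, we obtain a curve $\wt F$ with $\|\wt F\|>R'$ on all of $K'\setminus\mathring K_2$. This proves (i) and (ii).

\smallskip
\noindent{\em Case 2: $\pi$ is of type {\rm (A)} or {\rm (N)}.} Put $\iota=1$ in case (A) and $\iota=0$ in case (N). The Maurer--Cartan form of $\pi(G)$ is then $(da/a,\,a^{-\iota}db)$. We write $a,b$ also for the compositions of these functions with $F$. After multiplying $R$ by a fixed constant, we may assume that $|b|>R$ on $bK$. This is clear in case (N). In case (A), apply Lemma \ref{lem:position} to the vector $(0,1)^t$, whose orbit $\{(b,1)^t\}$ spans $\C^2$, and replace $K$ by $\wt K$. This is legitimate for large $R_0$ because $\|\pi\|$ is comparable to $1+\nu$.

For each annulus choose a holomorphic function $\chi$ on $\C_*$ without zeros such that $\psi=a^\iota\chi/b$ satisfies $|\psi-1|<1/10$ near $\{|\zeta|=1\}$. One can take a power of $\zeta$ times the exponential of a Laurent polynomial. Apply Lemma \ref{lem:def} with a map $u$ such that
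\[
	\pi_*u(\zeta,t)=\big(\Theta,\,-\chi(\zeta)e^{-\iota\Theta t}\big),
\]
where $\Theta>0$ is so large that $|a|e^{\Theta/3}>R$ near $\{|\zeta|=1\}$. At $F\gamma(\zeta,t)$ the two functions take the values $ae^{\Theta t}$ and $b(1-\psi t)$. Near $\{|\zeta|=1\}$, either $|1-\psi t|\ge1/2$ or $\Re t\ge1/3$. On the rest of $\{|\zeta|\le1\}$, $t$ tends uniformly to $0$. By Lemma \ref{lem:def}(b), for any fixed $T$ and large $N$ we conclude that
\[
	\nu\circ F_N>R/3\quad\text{on }\{|t|\le T\}.
\]

It remains to find $T$ such that $\sigma\circ F_N>R'$ on $K'\cap\{|t|\ge T\}$ for large $N$. Let $a_N,b_N$ correspond to $F_N$. By Lemma \ref{lem:def}, $a_Ne^{-\Theta t}\to a$ locally uniformly on $\Omega$, and
\[
	db_N=a_N^\iota\,O(1)\,d\zeta-\chi_N\,dt,\qquad\chi_N=(a_Ne^{-\Theta t})^\iota\chi\to a^\iota\chi.
\]
Consider a point of $K'$ with $|t|\ge1$ and $|a_N|^\iota\le R'$. There $\iota\Re t$ is bounded above, independently of $N$ and of the point. The same is true on the radial segment from $\{|\zeta|=1\}$ to this point, since $t$ moves on a ray. So $a_N^\iota$ is bounded on the segment. Integration by parts gives
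\[
	b_N=-\chi_Nt+O(1+|t|/N),
\]
with a constant independent of $N$ and of the point. As $a^\iota\chi$ has no zeros, $|b_N|>R'$ if $|t|\ge T$ and $T,N$ are large. In case (N) the assumption $|a_N|^\iota\le R'$ always holds. In case (A) its failure means that $|a_N|>R'$. Hence $\sigma\circ F_N>R'$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:precise}]
Enlarge $K$ to a Runge compact domain $K_0$ on which $F$ is a horizontal curve, with $bK_0\cap\Lambda=\emptyset$. (If $K=\emptyset$, first make $F$ constant on a small disc away from $\Lambda$, by a homotopy.) Choose an exhaustion $K_0\Subset K_1\Subset\cdots$ of $M$ by Runge compact domains whose boundaries miss $\Lambda$ and which are connected for $j\ge1$.

\smallskip
\noindent{\em Step 1: Discs at the interpolation points.} Let $L\subset G$ be compact and $R>0$. We claim that for every $g$ outside some compact set there is $T\ge0$ such that the disc $\{g\exp(tv)\colon|t|\le T\}$ misses $L$ and $\sigma(g\exp(tv))>R$ for $|t|=T$. If $\sigma(g)>R$, take $T=0$. In cases (A) and (N), the first coordinate of $\pi$, namely $a$ or $\alpha$, is constant on $g\exp(\C v)$. If its value is not attained on $L$, any large $T$ works. For all remaining $g$, the point $\pi(g)$ lies in a fixed compact set. Then (P1) gives a single $T$, and the disc misses $L$ when $g$ is outside a compact set. This proves the claim.

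Since $F|_\Lambda$ is proper, we can thus choose $T_p\ge0$ for $p\in\Lambda\setminus K_0$ such that, as $p$ diverges, the discs $\{F(p)\exp(tv)\colon|t|\le T_p\}$ leave every compact set and the minimum of $\sigma$ on $\{|t|=T_p\}$ tends to infinity. Let $z$ be a local coordinate centered at $p$. On $D_p=\{|z|\le\delta_p\}$ define a horizontal curve $F^p$ by
\[
	F^p(p)=F(p),\qquad (F^p)^{-1}dF^p=F^{-1}dF+v\,d\big(T_p(z/\delta_p)^{k(p)+1}\big).
\]
It has the same $k(p)$-jet as $F$ at $p$. As $\delta_p\to0$ it becomes uniformly close to the curve $F(p)\exp(T_p(z/\delta_p)^{k(p)+1}v)$. We choose the $\delta_p$ so small that the discs $D_p$ are pairwise disjoint, miss all $bK_j$, and
\begin{equation}\label{eq:discs}
	F^p(D_p)\to\infty\ \text{ in $G$}\quad\text{and}\quad\min_{bD_p}\sigma\circ F^p\to\infty\qquad\text{as $p$ diverges in $\Lambda$}.
\end{equation}

Let $B_j$ be the union of $K_{j-1}$ and the discs $D_p\subset K_j\setminus K_{j-1}$. Choose $R_j\ge0$ with $R_1=0$ and $R_j\to\infty$ such that $\sigma\circ F^p\ge R_j$ on the boundaries of these discs.

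\smallskip
\noindent{\em Step 2: The induction.} Let $\Psi$ be the map in (a), or the identity of $G$ if none is given. Exhaust $M\setminus\Lambda$ by compact sets $Y_{1,j}\subset K_j$, and $\{(p,q)\colon p\ne q,\ q\notin\Lambda\}$ by compact sets $Y_{2,j}\subset K_j\times K_j$. Starting from $F_0=F|_{K_0}$, we construct horizontal curves $F_j$ on $K_j$ such that:
\begin{enumerate}[\rm (1$_j$)]
\item $F_j$ is as close as we wish to $F_{j-1}$ on $K_{j-1}$, and to $F^p$ on each $D_p\subset K_j\setminus K_{j-1}$.
\item $F_j$ is homotopic to $F|_{K_j}$ and has the prescribed jets on $\Lambda\cap K_j$.
\item $\nu\circ F_j>c(R_j-1)-1$ on $K_j\setminus\mathring B_j$.
\item $\sigma\circ F_j>R_{j+1}$ on $bK_j$.
\item $F_j$ satisfies the conclusion of Lemma \ref{lem:GP} on $Y_{1,j}$ and $Y_{2,j}$.
\end{enumerate}

Assume that $F_{j-1}$ has been found. The domain $B_j$ is Runge and $K_j$ is connected. So $K_j$ is a regular neighborhood of an admissible set $S=B_j\cup\Gamma$. The map on $B_j$ given by $F_{j-1}$ and the curves $F^p$ is homotopic to $F|_{B_j}$, and hence extends to a map $S\to G$ homotopic to $F|_S$. By (P2) we may arrange that $\sigma>R_j-1$ on the image of $bB_j\cup\Gamma$. Approximate this map on $S$ by Lemma \ref{lem:Mergelyan}. For a thin regular neighborhood $K^\sharp$ of $S$, the new curve satisfies $\sigma>R_j-1$ on $K^\sharp\setminus\mathring B_j$, and $K_j$ is a collar extension of $K^\sharp$. Lemma \ref{lem:main} with $R=\max\{R_j-1,0\}$, followed by Lemma \ref{lem:GP}, now gives $F_j$.

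\smallskip
\noindent{\em Step 3: The limit.} Conditions (3$_j$) and (5$_j$) are open in the $\mathscr C^1$ topology, and so is the homotopy class on $K_j$. Choosing $Y_{1,j}\subset\mathring K_j$ and making the approximations close enough, we obtain that $F_j$ converges locally uniformly to a horizontal curve $\wt F\colon M\to G$ which satisfies (2$_j$), (3$_j$), and (5$_j$) for all $j$. Moreover, $\wt F$ is as close as we wish to $F$ on $K_0$ and to $F^p$ on each $D_p$.

By (3$_j$), $\nu\circ\wt F\to\infty$ outside the discs $D_p$. Together with \eqref{eq:discs}, this shows that $\wt F$ is proper, and it also proves (b). The conditions (5$_j$) give (a), as well as parts (ii) and (iii) of Theorem \ref{th:main}. Finally, by (2$_j$) the maps $\wt F$ and $F$ have the same prescribed jets and induce the same homomorphism $H_1(M;\mathbb Z)\to H_1(G;\mathbb Z)=\pi_1(G)$. Since $M$ has the homotopy type of a graph, they are homotopic.
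\end{proof}

\end{document}
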